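\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Monotone wavefronts of the delayed KPP-Fisher equation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In 2010, Gomez and Trofimchuk found all delays and speeds for which the equation
$$u_t(t,x)=\Delta u(t,x)+u(t,x)(1-u(t-h,x))$$
has a monotone wavefront. They obtained the front by an explicit monotone iteration and proved its uniqueness away from one critical speed. We give a short self-contained proof of their whole theorem, using only real calculus. The two necessary conditions are read off from two Riccati equations. One induction controls the iteration at every admissible speed, the critical ones included. Uniqueness follows from a Wronskian identity and Gronwall's argument, and it holds at all speeds.
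\end{abstract}

\section{Introduction and main results}

The diffusive logistic equation of Fisher \cite{Fish} and of Kolmogorov, Petrovskii and Piskunov \cite{KPP} has one traveling front for each speed $c\geq2$, and this front is monotone. The picture changes when Hutchinson's delay $h\geq 0$ is put into the reaction term:
\begin{equation}\label{pde}
u_t(t,x)=\Delta u(t,x)+u(t,x)(1-u(t-h,x)),\qquad x\in\R^n .
\end{equation}
A \emph{wavefront} of (\ref{pde}) is a classical solution $u=\varphi(\nu\cdot x+ct)$, $|\nu|=1$, with $\varphi>0$, $\varphi(-\infty)=0$ and $\varphi(+\infty)=1$. A monotone wavefront has $c>0$, since otherwise $\varphi''=c\varphi'-\varphi\,(1-\varphi(\cdot-ch))\leq0$, and a bounded concave function on $\R$ is constant. For $c>0$, set $\epsilon=c^{-2}$ and $\phi(t)=\varphi(ct)$. The problem becomes
\begin{equation}\label{ode}
\epsilon\phi''(t)-\phi'(t)+\phi(t)(1-\phi(t-h))=0,\qquad \phi>0,\quad \phi(-\infty)=0,\quad \phi(+\infty)=1 ,
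\end{equation}
and we call its solutions \emph{profiles}.

Wu and Zou \cite{WZ} constructed monotone profiles for small delays. The sharp existence criterion is due to Gomez and Trofimchuk \cite{GT} and, by a shooting method, to Kwong and Ou \cite{KO}. Besides the criterion, \cite{GT} gives an iterative construction, the behavior at $+\infty$, and uniqueness for non-critical speeds. The proof there uses Levinson's theorem, the location of complex characteristic roots, asymptotic expansions obtained by Laplace inversion, and a compactness argument at the critical speed.

Several other proofs have appeared since. Fang and Zhao \cite{FZ} extended the iteration to nonlocal equations, and a continuation method was developed in \cite{GT2}. Hern\'andez and Trofimchuk \cite{HeT} used the sign of the Green function of a delayed operator, together with a residue expansion at $-\infty$ and a passage to the limit at the minimal speed. Uniqueness was extended to the critical speed in \cite{FW}, and beyond the class of monotone fronts in \cite{HT,ST}. The uniqueness proofs of \cite{GT,HT} follow Diekmann and Kaper \cite{DK} and need the asymptotics of an arbitrary front at $+\infty$. That of Solar and Trofimchuk \cite{ST} works from $-\infty$. It needs higher-order expansions, the exclusion of superexponentially small solutions, and a separate argument at the minimal speed.

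The purpose of this paper is to prove the main theorem of \cite{GT} without any of this machinery. We keep the integral operator introduced there. For $c\geq2$, let $0<\lambda\leq\mu$ be the roots of $\epsilon z^2-z+1=0$, and put
$$
(\K\phi)(t)=\int_0^{\infty}k(s)\phi(t+s)\phi(t+s-h)\,ds,\qquad
k(s)=\begin{cases}\dfrac{e^{-\lambda s}-e^{-\mu s}}{\epsilon(\mu-\lambda)},&c>2,\\[3mm] 4se^{-2s},&c=2.\end{cases}
$$
In the notation of \cite{GT}, $\K=\mathcal A$ if $c>2$ and $\K=\mathcal B$ if $c=2$.

The critical speed is $c^*(h)=+\infty$ for $0\leq h\leq1/e$, and
$$
c^*(h)=\frac1{\sqrt{\epsilon^*(h)}},\qquad \epsilon^*(h)=\min_{z>0}\frac{e^{hz}-z}{z^2},\qquad\text{for } h>1/e .
$$
We check in Section \ref{S2} that this agrees with the parametric definition in \cite{GT}. The critical delay $h_1=0.56077\dots$ is the positive root of
\begin{equation}\label{h1}
2h^2\exp\bigl(1+\sqrt{1+4h^2}-2h\bigr)=1+\sqrt{1+4h^2}.
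\end{equation}
Both quantities come from the function
$$
m(z)=\frac{1+e^{hz}}{\epsilon z^2+z+1},\qquad z\geq0 .
$$

\begin{lem}\label{char}
We have $c^*(h)\geq2$ if and only if $h\leq h_1$. For $c\geq2$, the function $m$ takes a value $\leq1$ if and only if $c\leq c^*(h)$. In that case the equation $m=1$ has a least root $\theta>0$, and
\begin{enumerate}
\item[(a)] if $c<c^*(h)$, then $m(r)<1$ for all $r>\theta$ close to $\theta$;
\item[(b)] if $c=c^*(h)$, then $m'(\theta)=0$ and $m(r)>1$ for all $r>\theta$.
\end{enumerate}
\end{lem}

Thus $-\theta$ is the largest negative zero of $\epsilon z^2-z-e^{-hz}$, denoted by $\lambda_2$ in \cite{GT}. Set $a=0$ in case (a). In case (b), fix any $a$ with $0<a\leq(1-e^{-\theta h})/h$. Define
$$
g(t)=(1+at)e^{-\theta t},\qquad
\phi_-(t)=\begin{cases}0,&t\leq0,\\ 1-g(t),&t\geq0.\end{cases}
$$

\begin{thm}\label{main}
Eq. (\ref{pde}) has a monotone wavefront of speed $c$ if and only if either
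\begin{enumerate}
\item[(1)] $0\leq h\leq1/e$ and $c\geq2$, or
\item[(2)] $1/e<h\leq h_1$ and $2\leq c\leq c^*(h)$.
\end{enumerate}
In these cases the iterates $\K^j\phi_-$ increase with $j$ and converge uniformly on $\R$ to a monotone profile $\phi$, and every profile with the same speed is a translate of $\phi$. Moreover, $1-\phi(t)=g(t)(1+o(1))$ as $t\to+\infty$. In particular, if $c\neq c^*(h)$, then both $\phi$ and $\phi_-$ have the form $1-e^{\lambda_2t}(1+o(1))$ at $+\infty$.
\end{thm}

This contains \cite[Theorem 4]{GT}, and Remark \ref{orig} shows that the initial functions chosen there may be used as well. Uniqueness at $c=c^*(h)$ and among non-monotone profiles is known \cite{FW,HT,ST}; here it costs no extra work. The higher-order expansions of \cite[Theorem 6]{GT} are neither used nor reproved.

Although no result of the papers above is invoked, several of our ingredients have earlier sources. The iteration, and the function $\phi_-$ in case (b), come from \cite{GT}. Correcting an exponential by a faster one is a classical device \cite{D,WZ}, applied at the positive steady state in \cite{GT}. For its analogue at a double root, cf. \cite{Ham}. The equation $\phi=\K\phi$ has the form of the fixed point equation of a smoothing transformation \cite{DL}, and this suggested working with $m$. Logarithmic derivatives are a standard tool of oscillation theory \cite{GL}, and a logarithmic substitution is applied to (\ref{ode}) in \cite{HT}. Inequality (\ref{harn}) appears in \cite{HeT}. The idea of comparing two profiles after matching them at $-\infty$ is that of \cite{ST}. The simplification comes from the way the Riccati equations are used in Lemmas \ref{left} and \ref{right}, from the direct bound of Lemma \ref{iter}, and above all from inequality (\ref{key}), which removes the need for all expansions beyond the leading term at $-\infty$.

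Section \ref{S2} collects the properties of $\K$ and proves Lemma \ref{char}. In Section \ref{S3} we bound the iterates of $\phi_-$ from both sides. Theorem \ref{main} is proved in Section \ref{S4}.

\section{The integral operator and the characteristic equation}\label{S2}

Let $c\geq2$. The kernel $k$ is positive on $(0,\infty)$ and satisfies
$$
\epsilon k''+k'+k=0,\quad k(0)=0,\quad \epsilon k'(0)=1,\qquad \int_0^\infty k(s)e^{-zs}ds=\frac1{\epsilon z^2+z+1},\quad z\geq0 .
$$
In particular, $\int_0^\infty k=1$. For bounded continuous $f$, the function $v(t)=\int_t^\infty k(s-t)f(s)\,ds$ is therefore a bounded solution of $\epsilon v''-v'+v=f$. It is the only one, because $\lambda,\mu>0$. Also, $\K$ maps bounded measurable functions to continuous ones. Hence \emph{the bounded solutions of the differential equation in (\ref{ode}) are exactly the bounded fixed points of $\K$}.

The operator $\K$ maps the class of measurable functions $\R\to[0,1]$ into itself, preserves order there, and commutes with translations. So it also preserves monotonicity in $t$.

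Next, put $J(s)=e^{\lambda s}k(s)=\epsilon^{-1}\int_0^se^{(\lambda-\mu)u}du$ for $s\geq0$, and $J(s)=0$ for $s\leq0$. Then $J$ is nondecreasing and Lipschitz, and
\begin{equation}\label{J}
e^{-\lambda t}(\K\phi)(t)=\int_\R J(s-t)\,e^{-\lambda s}\phi(s)\phi(s-h)\,ds .
\end{equation}
Consequently, $e^{-\lambda t}(\K\phi)(t)$ is nonincreasing for every bounded $\phi\geq0$.

Near the positive steady state we write $1-\K(1-y)=Ly-\K y$, where
$$
(Ly)(t)=\int_0^\infty k(s)\bigl[y(t+s)+y(t+s-h)\bigr]ds,\qquad Le^{-zt}=m(z)e^{-zt}.
$$
The linear operator $L$ is positive, and its values on $[0,\infty)$ depend only on the values of $y$ on $[-h,\infty)$.

\begin{proof}[Proof of Lemma \ref{char}]
For $z>0$, the sign of $m(z)-1$ is that of $F(z)-\epsilon$, where $F(z)=(e^{hz}-z)/z^2$. If $h\leq1/e$, then $F(e)\leq0<\epsilon$. If $h>1/e$, then $F>0$, since $e^{hz}\geq ehz$, and $F$ tends to $+\infty$ at $0$ and at $+\infty$. So $\epsilon^*(h)=\min F$ is well defined, positive and strictly increasing in $h$. It follows that $m$ takes a value below $1$ if $c<c^*(h)$, has minimum $1$ if $c=c^*(h)$, and exceeds $1$ everywhere if $c>c^*(h)$. Now $m(0)=2$, and $m(z)=\int_0^\infty k(s)(e^{-zs}+e^{z(h-s)})\,ds$ is strictly convex. This gives (a) and (b).

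It remains to compute $\epsilon^*$. For any $\epsilon>0$, the equality $\epsilon=\min F$ means that the concave function $\ln(\epsilon z^2+z)-hz$ has maximum $0$ on $(0,\infty)$. Equivalently,
$$\epsilon z^2+z=e^{hz},\qquad 2\epsilon z+1=he^{hz}\qquad\text{for some } z>0 .$$
With $\sigma=\epsilon/h$ and $x=hz$, this reads $\sigma x^2+x=2\sigma x+1=he^x$. Solving the quadratic equation for $x>0$, we find that the graph of $\epsilon^*$ is the curve
$$
h=\bigl(2\sigma+\sqrt{1+4\sigma^2}\bigr)\exp\Bigl(-1-\frac{2\sigma}{1+\sqrt{1+4\sigma^2}}\Bigr),\qquad \epsilon^*=\sigma h,\qquad\sigma>0,
$$
as in \cite{GT}. Along it, $\epsilon^*$ runs from $0$ to $+\infty$, so $\epsilon^*(h)=1/4$ for exactly one $h$. Substituting $\sigma=1/(4h)$ turns this condition into (\ref{h1}). Hence $c^*(h)\geq2$ if and only if $h\leq h_1$.
\end{proof}

\section{A lower solution and a bound for its iterates}\label{S3}

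Throughout this section, $2\leq c\leq c^*(h)$. We need three properties of $g$.

First, $Lg=g$. Indeed, $m(\theta)=1$, and differentiation in $z$ gives $L(te^{-zt})=(m(z)t-m'(z))e^{-zt}$, while $am'(\theta)=0$. Second, $g\geq1$ on $[-h,0]$, because the inequality $1+at\geq e^{\theta t}$ holds at both endpoints and its right side is convex. Third, $g$ decreases from $1$ to $0$ on $[0,\infty)$, because $0\leq a<\theta$.

Thus $y_0:=1-\phi_-$ is continuous and nonincreasing, and $y_0\leq g$ on $[-h,\infty)$. Put $y_j=1-\K^j\phi_-$. Then $0\leq y_j\leq1$ and
$$y_{j+1}=Ly_j-\K y_j .$$

\begin{lem}\label{iter}
We have $y_{j+1}\leq y_j$ on $\R$ for all $j$. Moreover, there is a function $d$, with $d=o(g)$ at $+\infty$, such that $g-d\leq y_j\leq g$ on $[-h,\infty)$ for all $j$.
\end{lem}

\begin{proof}
On $(-\infty,0]$ we have $y_1\leq1=y_0$, and on $[0,\infty)$ we have $y_1\leq Ly_0\leq Lg=g=y_0$. So $\phi_-\leq\K\phi_-$. Since $\K$ preserves order, $y_j$ decreases with $j$, and the upper bound follows.

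For the lower bound, take $r\in(\theta,2\theta)$ as in Lemma \ref{char}, and set
$$
d(t)=Me^{-rt}\ \text{ in case (a)},\qquad d(t)=M\bigl(e^{-\theta t}-e^{-r(t+h)}\bigr)\ \text{ in case (b)},
$$
with $M>0$. In both cases $d>0$ on $[-h,\infty)$, $d=o(g)$ at $+\infty$, and $d-Ld=M\delta e^{-rt}$ with $\delta>0$. Namely, $\delta=1-m(r)$ in case (a) and $\delta=(m(r)-1)e^{-rh}$ in case (b). As $r<2\theta$, we can fix $M$ so large that
$$
d\geq g\ \text{ on }[-h,0],\qquad (d-Ld)(t)\geq y_0(t-h)^2\ \text{ for }t\geq0 .
$$
The inequality $y_j\geq g-d$ then holds on $[-h,0]$ for every $j$, and on $[0,\infty)$ for $j=0$. Suppose that it holds on $[-h,\infty)$ for some $j$. Since $y_j\leq y_0$ and $y_0$ is nonincreasing, $(\K y_j)(t)\leq y_0(t-h)^2$. Therefore, for $t\geq0$,
$$
y_{j+1}(t)\geq g(t)-(Ld)(t)-y_0(t-h)^2\geq g(t)-d(t),
$$
which completes the induction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

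By Lemma \ref{char}, conditions (1) and (2) together say that $2\leq c\leq c^*(h)$.

\subsection{Necessity}

We use the fluctuation lemma \cite{HHG}: \emph{if $f\in C^1(\R)$ and $\ell=\liminf_{t\to+\infty}f(t)$ is finite, then $f(t_n)\to\ell$ and $f'(t_n)\to0$ along some sequence $t_n\to+\infty$.} The same holds at $-\infty$. Here is the proof. If $f'$ has no large zeros, then $f$ converges to $\ell$, and we apply the mean value theorem on $[n,n+1]$. Otherwise, take $s_n\to+\infty$ with $f(s_n)\to\ell$, enclose $s_n$ between two zeros of $f'$ that tend to $+\infty$, and let $t_n$ minimize $f$ between them.

\begin{lem}\label{left}
If $\phi$ is a profile, then $c\geq2$, and $\phi(t)=O(e^{\gamma t})$ at $-\infty$ for every $\gamma<\lambda$.
\end{lem}

\begin{proof}
The function $w=\phi'/\phi$ satisfies
$$
\epsilon w'=-(\epsilon w^2-w+1)+\phi(t-h),\qquad t\in\R .
$$
Since $\phi$ is bounded, $w'\leq-w^2/2$ whenever $|w|$ is large. So $w$ is bounded, for otherwise it would blow up in finite forward or backward time. By the fluctuation lemma, $\ell=\liminf_{t\to-\infty}w(t)$ is a real root of $\epsilon z^2-z+1$. Hence $\epsilon\leq1/4$ and $\ell\geq\lambda$, which gives both assertions.
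\end{proof}

\begin{lem}\label{right}
If $\phi$ is a monotone profile, then $c\leq c^*(h)$.
\end{lem}

\begin{proof}
We may assume that $h>0$. By Lemma \ref{left}, $c\geq2$, so $\phi=\K\phi$. The function $y=1-\phi\geq0$ is nonincreasing, and $1-\phi(s)\phi(s-h)\geq y(s-h)$. Hence
\begin{equation}\label{harn}
y(t)\geq\int_0^{h/2}k(s)y(t+s-h)\,ds\geq\kappa\,y(t-h/2),\qquad \kappa=\int_0^{h/2}k(s)\,ds>0 .
\end{equation}
As $y(-\infty)=1$, it follows that $y>0$ on $\R$. It also follows that $p=-y'/y\geq0$ has integral at most $-\ln\kappa$ over every interval of length $h/2$. Thus $\ell=\liminf_{t\to+\infty}p(t)$ is finite. Dividing the equation $\epsilon y''-y'=\phi(t)y(t-h)$ by $y(t)$, we get
$$
\epsilon(p^2-p')+p=\phi(t)\exp\int_{t-h}^tp(s)\,ds .
$$
Along the sequence given by the fluctuation lemma, the left side tends to $\epsilon\ell^2+\ell$, and the lower limit of the right side is at least $e^{h\ell}$. So $m(\ell)\leq1$, and Lemma \ref{char} applies.
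\end{proof}

\subsection{Sufficiency}

Let $2\leq c\leq c^*(h)$. By Lemma \ref{iter}, the continuous nondecreasing functions $\K^j\phi_-$ increase to a nondecreasing function $\phi:\R\to[0,1]$ with $1-\phi=g\,(1+o(1))$ at $+\infty$. By monotone convergence, $\phi=\K\phi$. So $\phi$ solves the differential equation in (\ref{ode}), and $\phi>0$ because $k>0$ and $\phi(+\infty)=1$.

Letting $t\to-\infty$ in $\phi=\K\phi$ gives $\phi(-\infty)=\phi(-\infty)^2$. Since $\phi(t)<1$ for large $t$, we must have $\phi(-\infty)=0$. Thus $\phi$ is a monotone profile. Finally, $0\leq\phi-\K^j\phi_-\leq\phi-\phi_-$, and the last function vanishes at $\pm\infty$. By Dini's theorem, the convergence is uniform on $\R$.

\subsection{Uniqueness}

Let $\phi_1,\phi_2$ be profiles, not necessarily monotone, with the same speed $c\geq2$. Put
$$
\rho=\ln(\phi_1/\phi_2),\qquad D=\phi_1-\phi_2,\qquad E(t)=e^{-t/\epsilon}\phi_1(t)\phi_2(t).
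$$

\smallskip\noindent\emph{Step I. After a translation of $\phi_1$, we have $\rho(\pm\infty)=0$.}
By Lemma \ref{left} with $\gamma>\lambda/2$, the functions $f_i(s)=e^{-\lambda s}\phi_i(s)\phi_i(s-h)$ decay exponentially at $\pm\infty$. As $t\to-\infty$, the ratio $J(s-t)/J(-t)$ tends to $1$ for each $s$, since $J$ either is linear on $[0,\infty)$ or has a positive finite limit. For $t\leq-1$, this ratio is at most $1+C|s|$, since $J$ is nondecreasing and Lipschitz. By (\ref{J}) and dominated convergence,
$$
\lim_{t\to-\infty}\frac{e^{-\lambda t}\phi_i(t)}{J(-t)}=\int_\R f_i(s)\,ds\in(0,\infty).
$$
Replacing $\phi_1$ by $\phi_1(\cdot+t_0)$ multiplies $\int_\R f_1$ by $e^{\lambda t_0}$. So we can make the two limits equal, and then $\rho(-\infty)=0$. Clearly $\rho(+\infty)=0$.

\smallskip\noindent\emph{Step II. At every point where $\rho(t)\neq0$,}
\begin{equation}\label{key}
\epsilon\,\frac{d}{dt}|\rho(t)|\leq\int_{t-h}^t|D(s)|\,ds .
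\end{equation}
Indeed, $E\rho'=e^{-t/\epsilon}(\phi_1'\phi_2-\phi_1\phi_2')$, so (\ref{ode}) gives the Wronskian identity
$$
\epsilon\,(E\rho')'(t)=E(t)D(t-h).
$$
The weight $E$ is nonincreasing, because each $e^{-\lambda t}\phi_i(t)$ is nonincreasing by (\ref{J}) and $1/\epsilon=\lambda+\mu\geq2\lambda$.

By symmetry, it suffices to prove (\ref{key}) when $\rho(t)>0$, and we may suppose that $\rho'(t)>0$. Since $\rho(+\infty)=0$, the derivative $\rho'$ has a first zero $b>t$. On $[t,b]$ we have $\rho>0$, and hence $D>0$. So $D(s-h)>0$ whenever $t+h\leq s\leq b$. Integrating the identity over $[t,b]$, we obtain
$$
\epsilon E(t)\rho'(t)=-\int_t^bE(s)D(s-h)\,ds\leq\int_t^{t+h}E(s)|D(s-h)|\,ds\leq E(t)\int_{t-h}^t|D(s)|\,ds ,
$$
which is (\ref{key}).

\smallskip\noindent\emph{Step III. We have $\phi_1=\phi_2$.}
Put $I(t)=\int_{-\infty}^t|D(s)|\,ds$, which is finite by Lemma \ref{left}. If $\rho(t)\neq0$, integrate (\ref{key}) up to $t$ from the last zero of $\rho$ before $t$, or from $-\infty$ if there is none. This gives $\epsilon|\rho(t)|\leq hI(t)$, which also holds trivially when $\rho(t)=0$. Therefore
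$$
I'=|D|\leq(\phi_1+\phi_2)|\rho|\leq\frac h\epsilon\,(\phi_1+\phi_2)\,I .
$$
So the nonnegative function $I(t)\exp\bigl(-\frac h\epsilon\int_{-\infty}^t(\phi_1+\phi_2)\bigr)$ is nonincreasing and vanishes at $-\infty$. Hence $I\equiv0$, and Theorem \ref{main} is proved. \qed

\begin{rem}[The initial functions of \cite{GT}]\label{orig}
For $c=c^*(h)$, the iteration in \cite{GT} starts from the function equal to $1-(At+1)e^{-\theta t}$ for $t\geq\tau'$ and to $0$ otherwise, where $\tau'>h$ and $A\tau'+1=e^{\theta\tau'}$. This is a translate of our $\phi_-$ with $a=(1-e^{-\theta\tau'})/\tau'$.

For $c<c^*(h)$, it starts from the $C^1$ function $\tilde\phi$ equal to $\phi_-(t)$ for $t\geq\tau$ and to $\phi_-(\tau)e^{\lambda(t-\tau)}$ for $t\leq\tau$, where $\tau=\theta^{-1}\ln(1+\theta/\lambda)$. Here $\tilde\phi\geq\phi_-$, because a convex and a concave graph are tangent at $\tau$. Thus both $\K\tilde\phi$ and $\phi=\K\phi$ lie above $\phi_-$, and so above $\tilde\phi$ on $[\tau,\infty)$. By (\ref{J}), their products with $e^{-\lambda t}$ are nonincreasing, so they lie above $\tilde\phi$ on $(-\infty,\tau]$ too. Hence $\K^j\tilde\phi$ increases with $j$, and $\K^j\phi_-\leq\K^j\tilde\phi\leq\phi$. These iterates therefore converge uniformly to the same profile $\phi$.
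\end{rem}

\end{document}
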